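\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\vol}{vol}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cliques and colorings in the Voronoi tessellation of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The Voronoi tessellation of an $n$-dimensional lattice can always be
  colored with $2^n$ colors. We prove that exponentially fewer colors
  suffice whenever the tessellation contains exponentially many
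  pairwise adjacent cells.

  We also prove that such cells exist in every lattice of packing
  density at least $\delta^n$, however small the constant $\delta>0$
  is. So in large dimensions the chromatic number of each of these
  lattices lies between $(1+\varepsilon)^n$ and $(2-\varepsilon)^n$,
  where $\varepsilon>0$ depends only on $\delta$. For the lower bound
  the hypothesis on the density is best possible.

  For arbitrary lattices we improve the upper bound to $O(2^n/n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $\Lambda\subseteq\RR^n$ be a lattice of rank $n\geq 2$, and let
\[
V(\Lambda)=\{x\in\RR^n : \|x\|\leq\|x-v\| \text{ for all } v\in\Lambda\}
\]
be its Voronoi cell. We write $\Vor(\Lambda)$ for the set of
\emph{strict Voronoi vectors}, the vectors $u\in\Lambda$ for which
$V(\Lambda)\cap(u+V(\Lambda))$ is a facet. The adjacencies of the
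Voronoi tessellation are recorded by the \emph{Voronoi graph}
$\Cayley(\Lambda,\Vor(\Lambda))$. Its chromatic number $\chi(\Lambda)$
was introduced by Dutour Sikiri\'c, Madore, Moustrou, and
Vallentin~\cite{DMMV}. By a \emph{clique} of $\Lambda$ we mean a clique
of this graph, that is, a family of cells any two of which share a
facet. The largest size of a clique is denoted by $\omega(\Lambda)$.

The chromatic number is known for the Leech lattice and for most of the
irreducible root lattices and their duals~\cite{DMMV}. Vallentin,
Wei{\ss}bach, and Zimmermann~\cite{VWZ} determined it for all lattices
of dimension four. Both papers single out its growth with the dimension
as an open problem. We consider two parts of this problem.

\subsection{Lattices which need exponentially many colors}

\textit{Which lattices have an exponentially large chromatic number?
Can one see the reason in a single clique?}

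Let $\lambda(\Lambda)$ be the length of a shortest nonzero vector of
$\Lambda$, let $\det\Lambda$ be the volume of $V(\Lambda)$, and let
$\Delta(\Lambda)$ be the packing density, the fraction of space covered
by the balls of radius $\lambda(\Lambda)/2$ around the lattice points.
The sphere packing bound of \cite[Section~4]{DMMV} reads
\begin{equation}
\label{eq:old}
\chi(\Lambda)\geq 2^{n/2}\,\Delta(\Lambda)/\Delta_n,
\end{equation}
where $\Delta_n$ is the largest density of a sphere packing in $\RR^n$.
Together with the Kabatiansky--Levenshtein bound it gives
$\chi(\Lambda)\geq 2^{(1.099-o(1))n}\Delta(\Lambda)$. Recent upper
bounds for $\Delta_n$, see \cite{Zubrilina} and the references there,
increase this exponent somewhat. But $\Delta_n\geq 2^{-n}$, so no such
progress can make \eqref{eq:old} useful when
$\Delta(\Lambda)\leq 2^{-3n/2}$. Nor does \eqref{eq:old} produce
cliques. The largest cliques exhibited in \cite{DMMV} come from cut
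polytopes and have size $2^{\Theta(\sqrt n)}$.

Our first theorem is stated in terms of the normalized Hermite invariant
\[
\eta(\Lambda)=\frac{\lambda(\Lambda)^2}{n\,(\det\Lambda)^{2/n}},
\]
which agrees with $\Delta(\Lambda)^{2/n}$ up to a bounded factor.
Minkowski's theorem gives $\eta(\Lambda)\leq 1$.

\begin{theorem}
\label{thm:clique}
Every $n$-dimensional lattice $\Lambda$ satisfies
\[
\omega(\Lambda)\geq\frac{1}{(n+1)^2}
\exp\left(\frac{\eta(\Lambda)^6\,n}{20200}\right).
\]
\end{theorem}

The proof is in Section~\ref{sec:cliques}. We take the smallest ball
which contains many lattice points for its radius, and we show that two
of these points are almost always adjacent if they make an acute angle
at the center.

\subsection{Lattices which need exponentially fewer than $2^n$ colors}

\textit{How good is the coloring by the cosets of $2\Lambda$?}

This coloring shows $\chi(\Lambda)\leq 2^n$. The greedy bound
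$|\Vor(\Lambda)|/2+1$ of \cite[Lemma~2.2]{DMMV} gives nothing better for
a lattice in general position, which has $2^{n+1}-2$ strict Voronoi
vectors. We have not found a better general upper bound in the
literature.

Cliques usually serve as obstructions to colorings. Our second theorem
says that in a lattice a large clique also yields an economical
coloring.

\begin{theorem}
\label{thm:coloring}
There is an absolute constant $c>0$ such that every $n$-dimensional
lattice $\Lambda$ satisfies
\[
\chi(\Lambda)\leq 2n\cdot 2^{\,n-c(\ln\omega(\Lambda))^3/n^2}.
\]
\end{theorem}

The reason is that a strict Voronoi vector is determined up to sign by
its class modulo $2\Lambda$. So if $K$ is a clique, the only edges
inside $K+2\Lambda$ are translates of edges of $K$. In
Section~\ref{sec:coloring} we cut space into prisms which are too narrow
to contain any of these translates. Inside one prism the whole of
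$K+2\Lambda$ can then receive a single color, which saves a factor
$|K|$. We choose the prisms so that this saving exceeds the cost of
handling the edges between different prisms.

The two theorems combine to give the main result of this paper.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let
$0<\delta\leq 1$ and let $n$ be sufficiently large in terms of $\delta$.
Then every $n$-dimensional lattice with $\Delta(\Lambda)\geq\delta^n$
satisfies
\[
2^{c\delta^{12}n}\leq\omega(\Lambda)\leq\chi(\Lambda)
\leq 2^{(1-c\delta^{36})n}.
\]
\end{theorem}

No randomness and no symmetry is assumed. The theorem applies to the
densest lattice of each large dimension and to every asymptotically good
family of lattice packings. If $\delta$ is allowed to tend to zero,
however slowly, the chromatic number can be subexponential, see
Example~\ref{ex:sharp}. We have made no attempt to optimize the
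constants; for very dense lattices \eqref{eq:old} gives a better
exponent in the lower bound for $\chi(\Lambda)$.

We do not determine the growth rate of the largest chromatic number in
dimension~$n$. In particular it remains open whether $(2-\varepsilon)^n$
colors suffice for all lattices. In Section~\ref{ssec:extremal} we prove
that $O(2^n/n)$ colors always suffice, and we deduce that lattices
needing $2^{n-o(n)}$ colors would have to be very poor packings without
exponentially large cliques.

\section{Background and first observations}

We write $B(t,r)$ for the closed ball with center $t$ and radius $r$.
The covering radius of a lattice $M$, taken in its linear span, is
denoted by $\mu(M)$, and $M^*$ is the dual lattice. From
$\Gamma(x+1)\geq(x/e)^x$ one gets
\begin{equation}
\label{eq:ball}
\vol B(0,\rho\sqrt m)\leq\big(\rho\sqrt{2\pi e}\big)^m
\quad\text{in } \RR^m.
\end{equation}

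\subsection{Voronoi vectors}

By a theorem of Voronoi \cite[Chapter~21, Theorem~10]{CS}, a nonzero
vector $u\in\Lambda$ belongs to $\Vor(\Lambda)$ exactly when all vectors
of $u+2\Lambda$ other than $\pm u$ are longer than $u$. We use this
through the next lemma. Its second part is essentially the computation
in \cite[Lemma~4.2]{DMMV}.

\begin{lemma}
\label{lem:voronoi}
Let $\Lambda$ be an $n$-dimensional lattice.
\begin{enumerate}
\item No strict Voronoi vector lies in $2\Lambda$, and two strict
  Voronoi vectors which are congruent modulo $2\Lambda$ agree up to
  sign. In particular $|\Vor(\Lambda)|<2^{n+1}$, and every clique maps
  injectively to $\Lambda/2\Lambda$.
\item If $u\in\Lambda\setminus\{0\}$ is not in $\Vor(\Lambda)$, then
  there is a $w\in\Lambda\setminus\{0\}$ with
  \[
  u\cdot w\geq\|w\|^2\quad\text{and}\quad\|u\|^2\geq 2\|w\|^2.
  \]
  We call such a $w$ a \emph{witness} for $u$.
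\item Let $M\subseteq\Lambda$ be a sublattice of any rank and let $P$ be
  the orthogonal projection onto its span. Then $\|Pu\|\leq 2\mu(M)$ for
  all $u\in\Vor(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Voronoi's theorem. For (2), take
$z\in u+2\Lambda$ with $z\neq\pm u$ and $\|z\|\leq\|u\|$, choose its
sign so that $u\cdot z\geq 0$, and put $w=(u-z)/2$. Then
$4(u-w)\cdot w=\|u\|^2-\|z\|^2\geq 0$ and
$4\|w\|^2\leq\|u\|^2+\|z\|^2\leq 2\|u\|^2$. For (3), the origin is a
point of $\Lambda$ nearest to $u/2$, hence a point of $M$ nearest to
$Pu/2$.
\end{proof}

\subsection{Stable lattices}
\label{ssec:stable}

A lattice is \emph{stable} if it has determinant $1$ and all its
sublattices, of any rank, have determinant at least $1$. The dual of a
stable lattice is stable. If $M\subseteq\Lambda$ is a primitive
sublattice, we identify $\Lambda/M$ with the projection of $\Lambda$
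onto the orthogonal complement of $M$. Then
\begin{equation}
\label{eq:subadditive}
\mu(\Lambda)^2\leq\mu(M)^2+\mu(\Lambda/M)^2.
\end{equation}
Every lattice has a \emph{canonical filtration}
$\{0\}=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_l=\Lambda$
by primitive sublattices, for which
\begin{equation}
\label{eq:filtration}
\Lambda_i/\Lambda_{i-1}=s_iM_i\quad\text{with $M_i$ stable and }
0<s_1<\cdots<s_l.
\end{equation}
These facts can be found in \cite{Grayson} and \cite{RSD}.

Regev and Stephens-Davidowitz \cite[Section~6]{RSD} proved that a stable
lattice of rank $k$ has covering radius at most $2L_k\sqrt k$, where
$L_k$ is the largest isotropic constant of a symmetric convex body of
dimension at most $k$. Klartag and Lehec \cite{KL} solved the slicing
problem by proving that $L_k$ is bounded. Together this gives:

\begin{theorem}[\cite{RSD}, \cite{KL}]
\label{thm:stable}
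There is an absolute constant $\kappa$ such that
$\mu(M)\leq\kappa\sqrt k$ for every stable lattice $M$ of rank $k$.
\end{theorem}

\subsection{Gaussian width}
\label{ssec:gaussian}

Let $g$ be a standard Gaussian vector in $\RR^n$. If
$F\colon\RR^n\to\RR$ is $1$-Lipschitz, then
\begin{equation}
\label{eq:concentration}
\operatorname{Var}F(g)\leq 1\quad\text{and}\quad
\PP[F(g)>\EE F(g)+t]\leq e^{-t^2/2}\quad\text{for } t\geq 0.
\end{equation}
The \emph{Gaussian width} of a finite set $T\subseteq\RR^n$ is
$W(T)=\EE\max_{x\in T}g\cdot x$. Sudakov's inequality states that
\begin{equation}
\label{eq:sudakov}
W(T)\geq c_0\,d\sqrt{\ln N}
\end{equation}
whenever $T$ contains $N$ points with pairwise distances at least $d$.
Here $c_0>0$ is an absolute constant. For \eqref{eq:concentration} and
\eqref{eq:sudakov} see \cite[Chapters~3, 5, and~13]{BLM}.

\section{Clique lower bounds}
\label{sec:cliques}

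In this section we prove Theorem~\ref{thm:clique}. We abbreviate
$\lambda=\lambda(\Lambda)$ and $\eta=\eta(\Lambda)$.

\subsection{Cliques in graphs on the unit ball}

The first lemma has nothing to do with lattices. It combines the
Motzkin--Straus inequality with a positive definiteness argument of the
kind used by Sidel'nikov \cite{Sidelnikov}. We write $x\not\sim y$ if
the vertices $x$ and $y$ are equal or not adjacent.

\begin{lemma}
\label{lem:energy}
Consider a graph with clique number $\omega$ on a finite nonempty set
$S\subseteq B(0,1)\subseteq\RR^n$. Let $X,Y$ be independent uniform
random points of $S$. Then for every $\tau>0$,
\[
\omega\cdot\EE\left[e^{-\tau\|X-Y\|^2/2}\,\mathbf 1_{X\not\sim Y}\right]
\geq\exp\left(-\tau+\frac{\tau^2}{2(n+\tau)}\right).
\]
\end{lemma}

\begin{proof}
The inequality of Motzkin and Straus \cite{MS} says that every
nonnegative function $f$ on $S$ satisfies
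\[
\sum_{x,y\in S}f(x)f(y)\leq\omega\sum_{x\not\sim y}f(x)f(y),
\]
both sums running over ordered pairs. We apply it to
$f(x)=e^{-\tau\|x-z\|^2}$ and integrate over $z\in\RR^n$. The integral
of $f(x)f(y)$ is a constant multiple of $e^{-\tau\|x-y\|^2/2}$. So the
left hand side in the lemma is at least $\mathcal E(\nu,\nu)$, where
$\nu$ is the uniform distribution on $S$ and
\[
\mathcal E(\nu,\nu')=\iint e^{-\tau\|x-y\|^2/2}\,d\nu(x)\,d\nu'(y).
\]
The same integral representation shows that the form $\mathcal E$ is
positive semidefinite.

Let $\gamma$ be the centered Gaussian measure with covariance
$\frac1nI$, and put $q=\tau/n$. Since $S\subseteq B(0,1)$, Gaussian
integration gives
\[
\mathcal E(\nu,\gamma)\geq(1+q)^{-n/2}e^{-\tau/(2+2q)}
\quad\text{and}\quad
\mathcal E(\gamma,\gamma)=(1+2q)^{-n/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\ln\mathcal E(\nu,\nu)
\geq-\frac{\tau}{1+q}-\frac n2\ln\left(1+\frac{q^2}{1+2q}\right)
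\geq-\frac{\tau}{1+q}-\frac{nq^2}{2(1+q)}
=-\tau+\frac{\tau^2}{2(n+\tau)}.\qedhere
\]
\end{proof}

We also need an elementary inequality for the function
\[
\varphi(a)=1-(1-a^2)^3,
\]
which is an increasing bijection of $[0,1]$.

\begin{lemma}
\label{lem:phi}
If $a,b,s\in[0,1]$ and $a+b\geq s$, then
$\varphi(a)+\varphi(b)\geq s^2$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $a+b=s>0$. The quotient
$\varphi(a)/a^2=3-3a^2+a^4$ decreases on $(0,1]$. Hence
$\varphi(a)\geq s^2\varphi(a/s)$, and likewise for $b$, so it is enough
to treat $s=1$. Then, with $p=ab\leq 1/4$,
\[
(1-a^2)^3+(1-b^2)^3=(b+p)^3+(a+p)^3=1-3p^2+2p^3\leq 1.\qedhere
\]
\end{proof}

\subsection{Choosing the ball}

For $s\geq 0$ let
\[
N(s)=\max_{t\in\RR^n}|\Lambda\cap B(t,s)|.
\]
Up to translation only finitely many subsets of $\Lambda$ have diameter
below a given bound, so $N$ is a nondecreasing, right continuous step
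function. It equals $1$ for $s<\lambda/2$. Put
$r_0=\sqrt n\,(\det\Lambda)^{1/n}$. A ball of radius $r_0$ contains a
cube of volume $2^n\det\Lambda$, and averaging over its translates gives
$N(r_0)\geq 2^n$. Therefore there is a smallest $r>0$ with
\[
N(r)\geq 2^{n(r/r_0)^6},
\]
and it satisfies $\lambda/2\leq r\leq r_0$.

Neither $\eta$ nor the Voronoi graph changes when $\Lambda$ is rescaled,
so we assume $r=1$. With $H=n\ln 2/r_0^6$ we then have
\begin{equation}
\label{eq:growth}
N(1)\geq e^H\quad\text{and}\quad N(s)\leq e^{Hs^6}\quad
\text{for } 0\leq s<1.
\end{equation}
Moreover $H=\eta^3n\ln 2/\lambda^6$, $\lambda\leq 2$, and $r_0\geq 1$.
Since $\ln 2/64>1/100$, the number $\tau=\eta^3n/100$ satisfies
\begin{equation}
\label{eq:tau}
\tau\leq H\leq n\quad\text{and}\quad\tau\leq H\lambda^2.
\end{equation}
Choose $t$ so that $S=(\Lambda-t)\cap B(0,1)$ has at least $e^H$ points.
We call $x,y\in S$ adjacent if $x-y\in\Vor(\Lambda)$. The resulting
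graph is isomorphic to an induced subgraph of the Voronoi graph.

\subsection{Counting witnesses}

\begin{lemma}
\label{lem:nonedges}
For independent uniform random points $X,Y$ of $S$,
\[
\EE\left[e^{-\tau\|X-Y\|^2/2}\,\mathbf 1_{X\not\sim Y}\right]
\leq(n+1)^2e^{-\tau}.
\]
\end{lemma}

\begin{proof}
If $X\not\sim Y$, then $X=Y$ or $X-Y$ has a witness. The event $X=Y$
contributes at most $e^{-H}\leq e^{-\tau}$. If $X-Y$ has a witness of
length $s$, then the weight $e^{-\tau\|X-Y\|^2/2}$ is at most
$e^{-\tau s^2}$. So the pairs having a witness of length at least $1$
contribute at most $e^{-\tau}$ in total.

Now fix $w\in\Lambda$ of length $s$, where $\lambda\leq s<1$, and let
$v=w/s$. For $0<a\leq 1$ the cap $\{x\in B(0,1):x\cdot v\geq a\}$ lies
in $B(av,\sqrt{1-a^2})$. By \eqref{eq:growth},
\[
\PP[X\cdot v\geq a]\leq e^{H(1-a^2)^3-H}=e^{-H\varphi(a)},
\]
and the same holds with $-v$ in place of $v$. Thus the independent
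random variables
\[
\xi=H\varphi(\max\{X\cdot v,0\})\quad\text{and}\quad
\xi'=H\varphi(\max\{-Y\cdot v,0\})
\]
are stochastically dominated by exponential variables of mean $1$. It
follows that $\PP[\xi+\xi'\geq y]\leq(1+y)e^{-y}$ for all $y\geq 0$.

If $w$ is a witness for $X-Y$, then $X\cdot v-Y\cdot v\geq s$, and
Lemma~\ref{lem:phi} gives $\xi+\xi'\geq Hs^2$. Hence the pairs with
witness $w$ contribute at most
\[
(1+H)\,e^{-Hs^2-\tau s^2}\leq(1+H)\,e^{-\tau}e^{-Hs^6},
\]
where we used $H(s^2-s^6)\geq H\lambda^2(1-s^2)\geq\tau(1-s^2)$.

List the nonzero lattice vectors of length less than $1$ as
$w_1,w_2,\ldots$ in order of nondecreasing length. By \eqref{eq:growth}
we have $j+1\leq e^{H\|w_j\|^6}\leq e^H$, and so
\[
\sum_je^{-H\|w_j\|^6}\leq\sum_{2\leq i\leq e^H}\frac1i\leq H.
\]
The sum of all contributions is at most $(2+H+H^2)e^{-\tau}$, and
$H\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
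Lemma~\ref{lem:energy} and Lemma~\ref{lem:nonedges} give
\[
\omega(\Lambda)\geq\frac{1}{(n+1)^2}
\exp\left(\frac{\tau^2}{2(n+\tau)}\right).
\]
Here $\tau^2=\eta^6n^2/10^4$, and $n+\tau\leq 1.01\,n$ because
$\eta\leq 1$.
\end{proof}

\section{Colorings from cliques}
\label{sec:coloring}

In this section we prove Theorem~\ref{thm:coloring}. In
Section~\ref{ssec:construction} we construct a coloring from a linear
map which separates the points of a clique and keeps almost all strict
Voronoi vectors short. In Section~\ref{ssec:random} we find such a map
when a clique has large Gaussian width in suitable coordinates. In
Section~\ref{ssec:position} we construct these coordinates.

\subsection{The construction}
\label{ssec:construction}

\begin{proposition}
\label{prop:construction}
Let $m\geq 1$, let $L\colon\RR^n\to\RR^m$ be linear, and let $K$ be a
clique of $\Lambda$ with $|K|=2^{6m}$. Suppose that
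\begin{enumerate}
\item[(a)] $\|Lv-Lv'\|\geq\sqrt m$ for all distinct $v,v'\in K$,
\item[(b)] the set $U=\{u\in\Vor(\Lambda):\|Lu\|>6\sqrt m\}$ has fewer
  than $2^{n-13m}$ elements.
\end{enumerate}
Then $\chi(\Lambda)\leq n2^{n-m}$.
\end{proposition}

\begin{proof}
Let $G=\Lambda/2\Lambda$ and denote reduction modulo $2\Lambda$ by a
bar. Signs play no role in $G$. By Lemma~\ref{lem:voronoi} we have
$|\bar K|=2^{6m}$, and in particular $6m\leq n$. For $x\in\Lambda$ let
$z(x)=\lfloor Lx\rfloor\in\ZZ^m$, where we round every coordinate down.
Then for all $x,y\in\Lambda$,
\begin{equation}
\label{eq:rounding}
\|z(x)-z(y)-L(x-y)\|_\infty<1.
\end{equation}
The coloring is assembled from three ingredients.

\smallskip
\textit{A coloring of $\ZZ^m$.} The unit cubes centered at the integer
points of $B(0,7\sqrt m)$ lie in $B(0,7.5\sqrt m)$. By \eqref{eq:ball}
there are at most $(7.5\sqrt{2\pi e})^m<2^{5m}$ such points. So we can
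greedily find a map $\alpha\colon\ZZ^m\to\{1,\ldots,2^{5m}\}$ with
\begin{equation}
\label{eq:alpha}
\alpha(z)\neq\alpha(z')\quad\text{whenever } 0<\|z-z'\|\leq 7\sqrt m.
\end{equation}

\smallskip
\textit{A shift for every point of $\ZZ^m$.} For $u\in U$ let
$D_u=\{d\in\ZZ^m:\|d-Lu\|_\infty<1\}$. This set has at most $2^m$
elements and does not contain $0$. We claim that there is a map
$b\colon\ZZ^m\to G$ with
\begin{equation}
\label{eq:shift}
b(z+d)+b(z)\notin\bar u+\bar K+\bar K
\quad\text{for all } z\in\ZZ^m,\ u\in U,\ d\in D_u.
\end{equation}
We choose the values of $b$ one after the other. Since $U=-U$ and
$D_{-u}=-D_u$, the conditions are symmetric in the two points involved.
When we come to $z$, the earlier choices therefore exclude at most
$|U|\cdot 2^m\cdot|K|^2<2^n=|G|$ values of $b(z)$. This proves the
claim.

\smallskip
\textit{A covering of $G$.} Let $k=n2^{n-6m}$. The expected number of
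elements of $G$ missed by $k$ independent uniform translates of
$\bar K$ is $2^n(1-2^{6m-n})^k\leq 2^ne^{-n}<1$. Hence there are
$a_1,\ldots,a_k\in G$ with $G=\bigcup_i(a_i+\bar K)$.

\smallskip
Now for $x\in\Lambda$ choose an index $i(x)$ with
$\bar x+b(z(x))\in a_{i(x)}+\bar K$, and give $x$ the color
\[
\big(\alpha(z(x)),\,i(x)\big).
\]
This uses at most $2^{5m}k=n2^{n-m}$ colors. Suppose that $x$ and $y$
have the same color and that $u=x-y\in\Vor(\Lambda)$. From $i(x)=i(y)$
we get
\begin{equation}
\label{eq:same}
b(z(x))+b(z(y))\in\bar u+\bar K+\bar K.
\end{equation}

If $z(x)=z(y)$, then \eqref{eq:same} says that $u\equiv v-v'$ modulo
$2\Lambda$ for some $v,v'\in K$. We have $v\neq v'$ because
$u\notin 2\Lambda$. Since $K$ is a clique, $v-v'$ is a strict Voronoi
vector, and Lemma~\ref{lem:voronoi} gives $u=\pm(v-v')$. So
$\|Lu\|\geq\sqrt m$ by (a), whereas $\|Lu\|<\sqrt m$ by
\eqref{eq:rounding}.

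If $d=z(x)-z(y)$ is nonzero, then $\|d\|>7\sqrt m$ by \eqref{eq:alpha}.
Now \eqref{eq:rounding} shows that $u\in U$ and $d\in D_u$, and
\eqref{eq:same} contradicts \eqref{eq:shift}. Hence the coloring is
proper.
\end{proof}

\subsection{Random projections}
\label{ssec:random}

Conditions (a) and (b) pull in opposite directions, since the edges of
$K$ are themselves strict Voronoi vectors. We meet both by choosing $L$
at random first, and only afterwards selecting $K$ among the points of a
larger clique which $L$ stretches most. The selection follows the idea
of the Dvoretzky--Milman theorem that a random projection of a convex
hull is nearly a ball, see \cite[Chapter~11]{Vershynin}.

\begin{proposition}
\label{prop:width}
Let $A\colon\RR^n\to\RR^n$ be linear with $\|Au\|\leq 1$ for all
$u\in\Vor(\Lambda)$, and let $C$ be a nonempty clique of $\Lambda$. Then
\[
\chi(\Lambda)\leq n2^{n-m}\quad\text{with}\quad
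m=\left\lfloor 2^{-32}\,W(AC)^2\right\rfloor.
\]
\end{proposition}

\begin{proof}
For $m\leq 1$ this follows from $\chi(\Lambda)\leq 2^n$, so let
$m\geq 2$. Translating $C$ does not change $W=W(AC)$, and we assume
$0\in C$. Then $\|Ax\|\leq 1$ for all $x\in C$. Let $R$ be an
$m\times n$ matrix with independent standard Gaussian entries and put
$L=RA$.

For $u\in\Vor(\Lambda)$ the vector $Lu$ is distributed as $\|Au\|$ times
a standard Gaussian vector in $\RR^m$. By \eqref{eq:concentration},
\[
\PP\big[\|Lu\|>6\sqrt m\big]\leq e^{-25m/2}\leq 2^{-18m}.
\]
There are fewer than $2^{n+1}$ strict Voronoi vectors, so by Markov's
inequality condition (b) fails with probability at most
$2^{1-5m}<1/2$.

For a unit vector $\theta\in\RR^m$ let $x_\theta\in C$ maximize
$\theta\cdot Lx=(R^{\sf T}\theta)\cdot Ax$, with ties broken by a fixed
order of $C$. The vector $R^{\sf T}\theta$ is standard Gaussian, and the
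maximum is a $1$-Lipschitz function of it. So $\theta\cdot Lx_\theta$
has mean $W$ and variance at most $1$. The matrix
$(I-\theta\theta^{\sf T})R$ is independent of $R^{\sf T}\theta$, and
hence of $x_\theta$. So the component of $Lx_\theta$ orthogonal to
$\theta$ has expected squared length at most $m-1$. Together,
\[
\EE\|Lx_\theta-W\theta\|^2\leq m.
\]
Call $\theta$ \emph{good} if $\|Lx_\theta-W\theta\|\leq 3\sqrt m$. Each
$\theta$ is good with probability at least $8/9$.

By comparing volumes, a maximal $2^{-13}$-separated subset of the unit
ball of $\RR^{m-1}$ has at least $2^{13(m-1)}\geq 2\cdot 2^{6m}$ points.
Lifting it to a hemisphere gives a $2^{-13}$-separated set $\Theta$ of
unit vectors in $\RR^m$ of the same size. The probability that fewer
than half of the vectors in $\Theta$ are good is at most $2/9$.

Hence we can fix $R$ so that (b) holds and $\Theta$ contains $2^{6m}$
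good vectors. Since $W\geq 2^{16}\sqrt m$, any two of them satisfy
\[
\|Lx_\theta-Lx_{\theta'}\|\geq 2^{-13}W-6\sqrt m\geq 2\sqrt m.
\]
The corresponding points $x_\theta$ are thus distinct and form a clique
$K$ satisfying~(a). Now apply Proposition~\ref{prop:construction}.
\end{proof}

\subsection{A good position for every lattice}
\label{ssec:position}

We need coordinates in which all strict Voronoi vectors are short but no
large set of lattice points fits into a small ball. We obtain them by
rescaling the pieces of the canonical filtration. The filtration is used
in a related way in \cite{RSD} and by Dadush~\cite{Dadush}.

\begin{lemma}
\label{lem:position}
For every $n$-dimensional lattice $\Lambda$ there is an invertible
linear map $T$ such that
\[
\|Tu\|\leq 2\kappa\sqrt n\ \text{ for all } u\in\Vor(\Lambda),
\quad\text{and}\quad\mu\big((T\Lambda)^*\big)\leq\kappa\sqrt n.
\]
\end{lemma}

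\begin{proof}
Consider the filtration \eqref{eq:filtration}. Let $E_i$ be the span of
$M_i$, let $k_i$ be its dimension, and let $P_i$ be the orthogonal
projection onto $E_i$. The span of $\Lambda_i$ is the orthogonal sum
$E_1\oplus\cdots\oplus E_i$. We put $T=\sum_is_i^{-1}P_i$.

Let $u\in\Vor(\Lambda)$. By Lemma~\ref{lem:voronoi},
\eqref{eq:subadditive}, and Theorem~\ref{thm:stable}, we have for
every~$i$
\[
\sum_{j\leq i}\|P_ju\|^2\leq 4\mu(\Lambda_i)^2
\leq 4\kappa^2\sum_{j\leq i}k_js_j^2.
\]
We multiply this inequality by $s_i^{-2}-s_{i+1}^{-2}>0$, with the
convention $s_{l+1}^{-2}=0$, and sum over $i$. This gives
\[
\|Tu\|^2=\sum_js_j^{-2}\|P_ju\|^2\leq 4\kappa^2\sum_jk_j=4\kappa^2n.
\]

The sublattices $T\Lambda_i$ filter $T\Lambda$ with quotients
$M_1,\ldots,M_l$. So the intersections of $(T\Lambda)^*$ with the
subspaces $E_i\oplus\cdots\oplus E_l$ filter $(T\Lambda)^*$ with
quotients $M_l^*,\ldots,M_1^*$. These are stable, and the second claim
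follows from \eqref{eq:subadditive} and Theorem~\ref{thm:stable}.
\end{proof}

The next lemma is a standard consequence of the Gaussian method of
Banaszczyk~\cite{Banaszczyk}.

\begin{lemma}
\label{lem:counting}
A ball of radius $r>0$ contains at most $e^{2\pi r\mu(M^*)}$ points of
an $n$-dimensional lattice $M\subseteq\RR^n$.
\end{lemma}

\begin{proof}
Put $\mu=\mu(M^*)$, let $s>0$, and let
$F(y)=\sum_{v\in M^*}e^{-\pi s^2\|v+y\|^2}$. Pairing $v$ with $-v$ shows
that $F(y)\geq e^{-\pi s^2\|y\|^2}F(0)$. The mean of $F$ over the
Voronoi cell of $M^*$ equals $s^{-n}\det M$, and $\|y\|\leq\mu$ on this
cell. So $F(0)\leq e^{\pi s^2\mu^2}s^{-n}\det M$. By Poisson summation,
for every $t\in\RR^n$,
\[
\sum_{x\in M}e^{-\pi\|x-t\|^2/s^2}
=\frac{s^n}{\det M}\sum_{v\in M^*}e^{-\pi s^2\|v\|^2}\cos(2\pi v\cdot t)
\leq e^{\pi s^2\mu^2}.
\]
Hence $|M\cap B(t,r)|\leq e^{\pi r^2/s^2+\pi s^2\mu^2}$. Take
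$s^2=r/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Let $C$ be a largest clique, let $h=\ln|C|>0$, and let $T$ be as in
Lemma~\ref{lem:position}. By Lemma~\ref{lem:counting}, a ball of radius
$r=h/(4\pi\kappa\sqrt n)$ contains at most $e^{h/2}$ points of
$T\Lambda$. So a maximal $r$-separated subset of $TC$ has at least
$e^{h/2}$ points. The map $A=T/(2\kappa\sqrt n)$ satisfies the
hypothesis of Proposition~\ref{prop:width}, and \eqref{eq:sudakov} gives
\[
W(AC)^2\geq c_0^2\cdot\frac{r^2}{4\kappa^2n}\cdot\frac h2
=\frac{c_0^2}{128\pi^2\kappa^4}\cdot\frac{h^3}{n^2}.
\]
The theorem follows from Proposition~\ref{prop:width}; the extra factor
$2$ accounts for rounding $m$ down.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:voronoi} one can also take $A=I/(2\mu(\Lambda))$ in
Proposition~\ref{prop:width}. Then \eqref{eq:sudakov} gives
\[
\chi(\Lambda)\leq 2n\cdot 2^n\cdot
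\omega(\Lambda)^{-c\lambda(\Lambda)^2/\mu(\Lambda)^2}
\]
with an absolute constant $c>0$. So for lattices with a bounded ratio of
covering radius to packing radius the exponential saving does not depend
on Theorem~\ref{thm:stable}.
\end{remark}

\section{The chromatic number in high dimensions}

\subsection{First application: Lattices of exponential density}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:ball} we have
$\Delta(\Lambda)^{2/n}\leq\frac{\pi e}{2}\eta(\Lambda)$, and so
$\eta(\Lambda)\geq\delta^2/5$. For $n$ large in terms of $\delta$,
Theorem~\ref{thm:clique} gives
$\ln\omega(\Lambda)\geq c_1\delta^{12}n$. Then
Theorem~\ref{thm:coloring} gives
$\chi(\Lambda)\leq 2n\cdot 2^{(1-c_2\delta^{36})n}$. Here $c_1,c_2>0$
are absolute constants. For large $n$ the factor $2n$ is absorbed by
halving $c_2$.
\end{proof}

Since every $\delta>0$ is allowed, the theorem covers the algebraic
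constructions of asymptotically good lattices, for instance those of
Litsyn and Tsfasman~\cite{LT}, regardless of their density exponent. The
following example shows that no weaker hypothesis on the density forces
an exponential chromatic number.

\begin{example}
\label{ex:sharp}
Let $\delta_n\to 0$. Write $n$ as a sum of $j$ positive integers which
differ by at most~$1$. In each of these dimensions $k$ take a lattice of
minimal length $1$ and density at least $2^{-k}$, and let $\Lambda_n$ be
the orthogonal sum. Then $\Delta(\Lambda_n)^{1/n}\geq c/\sqrt j$ for an
absolute constant $c>0$. By \cite[Theorem~2.5]{DMMV} we have
$\chi(\Lambda_n)\leq 2^{\lceil n/j\rceil}$. If $j=j(n)$ tends to
infinity slowly enough, then $\Delta(\Lambda_n)\geq\delta_n^n$ for large
$n$, while $\chi(\Lambda_n)=2^{o(n)}$.
\end{example}

\subsection{Second application: The extremal problem}
\label{ssec:extremal}

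Theorem~\ref{thm:coloring} and Theorem~\ref{thm:main} immediately
restrict the lattices for which the exponent in the bound $2^n$ could be
correct.

\begin{corollary}
Let $\Lambda_n$ be $n$-dimensional lattices with
$\chi(\Lambda_n)=2^{n-o(n)}$. Then $\omega(\Lambda_n)=2^{o(n)}$ and
$\Delta(\Lambda_n)^{1/n}\to 0$.
\end{corollary}

Without any hypothesis on the lattice we can save a factor of order $n$.

\begin{theorem}
There is an absolute constant $c'$ such that every $n$-dimensional
lattice $\Lambda$ satisfies
\[
\chi(\Lambda)\leq c'\,\frac{|\Vor(\Lambda)|}{\ln|\Vor(\Lambda)|}.
\]
In particular, $\chi(\Lambda)=O(2^n/n)$.
\end{theorem}

\begin{proof}
Let $d=|\Vor(\Lambda)|$; we may assume $d\geq 64$. Katz and Tao
\cite[Theorem~1.1]{KT} proved the following. If $Z$ is a set of pairs
$(a,b)$ of elements of an abelian group on which each of $a$, $b$, and
$a+b$ takes at most $d$ values, then $a-b$ takes at most $d^{11/6}$
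values on $Z$. We apply this to
\[
Z=\{(a,b)\in\Vor(\Lambda)^2 : a+b\in\Vor(\Lambda)\}.
\]
Since $a+b\equiv a-b$ modulo $2\Lambda$, Lemma~\ref{lem:voronoi} shows
that $a-b$ determines $a+b$ up to sign. Hence $|Z|\leq 2d^{11/6}$.

The neighborhood of a vertex of the Voronoi graph spans
$|Z|/2\leq d^2/f$ edges, where $f=d^{1/6}\geq 2$. By a theorem of Alon,
Krivelevich, and Sudakov \cite{AKS}, a finite graph of maximum degree at
most $d$ in which every neighborhood spans at most $d^2/f$ edges has
chromatic number $O(d/\ln f)$. This applies to all finite subgraphs of
the Voronoi graph, and the claim follows by the compactness theorem of
de Bruijn and Erd\H{o}s~\cite{dBE}.
\end{proof}

It would be interesting to know whether there is an $\varepsilon>0$ such
that $\chi(\Lambda)\leq(2-\varepsilon)^n$ for all lattices of large
dimension $n$. Small generic perturbations of $\ZZ^n$ are a natural test
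case. They have the maximal number of strict Voronoi vectors, and
Theorem~\ref{thm:clique} says nothing about them.

\end{document}
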